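\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\prf}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Card}{\mathrm{Card}_\rho}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\bj}{\mathbf j}

\begin{document}
\title{A Short Construction of $\Phi^4_2$ Theory in the Cardioid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Rivasseau and Wang: the free
energy of the $\phi^4_2$ theory in the unit square is analytic in a cardioid
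of the coupling constant, and is the Borel sum of its perturbative series.
We expand in the original field, and use the intermediate field only
afterwards, to continue each term analytically. This requires no graphs and
no forest formula. A separate section gives a short proof of the remaining
assertion of their theorem, the absolute convergence of their tree series.
\end{abstract}

\section{Introduction}

The intermediate field representation trades a quartic interaction for a
determinant, which still makes sense when the coupling constant $\lambda$ has
negative real part. For this reason the loop vertex expansion \cite{LVE} and
its multiscale version \cite{GR} can reach cardioid-shaped domains, whose
opening angle at the origin is $2\pi$.

The $\phi^4_2$ model in finite volume was constructed by Nelson \cite{Nelson}.
Complex couplings and Borel summability were studied in \cite{Simon,RS} for the
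spatially cut off Hamiltonian, and in \cite{EMS} for the Euclidean theory.
The cardioid theorem is due to Rivasseau and Wang \cite{RW}. They expand in
resolvent graphs which test the presence of each ultraviolet slice, apply three
forest formulas, and remove the resolvents by recursive Cauchy--Schwarz
inequalities. The multiscale method was later applied to vector models
\cite{ELT} and to cumulants \cite{Riv26}. The latter paper restates the theorem
and refers to \cite{RW} for its proof, and we know of no shorter one.

Much of the difficulty arises because the intermediate field hides Wick
ordering, so that tadpoles must be cancelled by hand. Here we test the slices
\emph{before} introducing that field. A set $J$ of $p$ slices then brings down
a polynomial $Q$ which is small in $L^2$, exponentially in $\sum_{j\in J}j$.
Our main observation, Lemma \ref{insertion}, is that the expectation of $Q$
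against the interaction is controlled in the whole cardioid by the degree and
the $L^2$ norm of $Q$ alone. It follows that $|Z-1|\le 1/2$, so the logarithm
needs no further expansion. Section \ref{bounds} proves in this way everything
that the theorem says about the free energy.

The theorem of \cite{RW} also asserts that one particular tree series converges
absolutely. Section \ref{mlve}, which is needed only for that assertion, recalls
the series and bounds it. Each graph is estimated by the product of the norms of
its vertices, and the forest derivatives by Cauchy's inequality.

Several ingredients are borrowed. Slice testing, and the idea that distinct
slices pay for Nelson's bound and for all combinatorial factors, come from
\cite{GR,RW}. The use of hypercontractivity goes back to \cite{Nelson}.
Hilbert--Schmidt bounds on graphs and Cauchy bounds on interpolation parameters
are old constructive devices; see \cite{GJ} for background. No lemma of
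\cite{RW} is assumed.

\section{The Model and its Expansion over Sets of Slices}

\subsection{Slices}

Fix a mass $m>0$ and $M>1$. Spatial integrals run over $[0,1]^2$. The letter
$K$ denotes constants which depend only on $m$ and $M$ and may change from line
to line. The number $0<\rho\le 1/64$ will be decreased finitely many times.
The slices of the propagator are\footnote{Omitting the factor $1/4\pi$, as is
done for the slices in \cite{RW}, only rescales $\lambda$.}
\[
C_j(x,y)=\frac1{4\pi}\int_{I_j}e^{-\alpha m^2-|x-y|^2/4\alpha}\,
\frac{d\alpha}{\alpha},\qquad I_0=[1,\infty),\quad
I_j=[M^{-2j},M^{-2j+2}]\ \ (j\ge1).
\]
With $T_j=C_j(x,x)$, they satisfy
\begin{equation}\label{slice}
0\le C_j(x,y)\le T_j\le K,\qquad \int C_j(x,y)\,dy\le KM^{-2j}.
\end{equation}
Being continuous and positive semidefinite, $C_j(x,y)$ can be written
$\langle f_j(x),f_j(y)\rangle$, with $f_j$ a continuous map into a real
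separable Hilbert space $H_j$. Let $\xi$ be the standard Gaussian process on
$\bigoplus_jH_j$, with expectation $\E$ and norms $\|\cdot\|_q$. For a finitely
supported family $s_j\in[0,1]$ put
\begin{gather}
\phi(x)=\sum_js_j\,\xi(f_j(x)),\qquad T=\sum_js_j^2T_j,\nonumber\\
U(s)=\frac12\int{:}\phi^4{:}\;=\frac12\int(\phi^2-3T)^2-3T^2\;\ge\;-3T^2.
\label{U}
\end{gather}
The partition function with ultraviolet cutoff $N$ is
$Z_N(\lambda)=\E\,e^{-\lambda U(s)}$, for $\Re\lambda\ge0$, where $s_j=1$ for
$j\le N$ and $s_j=0$ for $j>N$.

Throughout, $J$ is a finite non-empty set of slice indices, $p=|J|$ and
$\Sigma(J)=\sum_{j\in J}j$. Since $\Sigma(J)\ge p(p-1)/2$, for each $K$ there is
a $K'$ such that, for all small enough $\rho$,
\begin{equation}\label{absorb}
(Kp)^{Kp}e^{K\rho p^2}M^{-\Sigma(J)/4}\le K'M^{-\Sigma(J)/8},\qquad
\sum_JM^{-\Sigma(J)/8}\le\prod_{j\ge0}(1+M^{-j/8})<\infty .
\end{equation}

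\subsection{The Intermediate Field and the Cardioid}

Let $\sigma$ be white noise on the square, with law $d\nu$, independent of
$\xi$. The map $h\mapsto\int h\,f_j\otimes f_k$ from $L^2$ to $H_j\otimes H_k$,
composed with its adjoint, has kernel $C_j(x,y)C_k(x,y)$. By \eqref{slice} and
the Schur test, this kernel has
\begin{equation}\label{pair}
\text{trace}\ \le K,\qquad \text{operator norm}\ \le KM^{-j-k}.
\end{equation}
Hence, with $f_J=\sum_{j\in J}f_j$, the Wiener integral
\[
A_J(\sigma)=\int\sigma(x)\,f_J(x)\otimes f_J(x)\,dx
\]
is almost surely a symmetric Hilbert--Schmidt operator on
$H_J=\bigoplus_{j\in J}H_j$. Also $\|A_J(h)\|_{\HS}\le K\|h\|_{L^2}$ for
$h\in L^2$.

The cardioid is the domain
\[
\Card=\{\lambda\ne0:\ |\lambda|<\rho\cos^2(\tfrac12\operatorname{Arg}\lambda)\}
=\{\lambda:\ \Re\,\lambda^{-1/2}>\rho^{-1/2}\}.
\]
Put $g=2i\sqrt\lambda$. In the cardioid $|\Im g^{-1}|>1/(2\sqrt\rho)$, so
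\begin{equation}\label{card}
\Big|\frac g{1+g\mu}\Big|\le2\sqrt\rho\qquad\text{for every real }\mu .
\end{equation}

\subsection{Slice Testing in the Original Field}

Apply $F(1)=F(0)+\int_0^1F'$ to $e^{-\lambda U(s)}$ in each of the variables
$s_0,\dots,s_N$. By the chain rule,
\begin{equation}\label{testing}
Z_N=1+\sum_{J\subset\{0,\dots,N\}}z_J,\qquad
z_J(\lambda)=\sum_\pi(-\lambda)^{|\pi|}\int_{[0,1]^J}ds\;
\E\big[U_\pi\,e^{-\lambda U}\big].
\end{equation}
Here $s_j=0$ outside $J$, the sum runs over the partitions $\pi$ of $J$, and
\[
U_\pi=\prod_{B\in\pi}\partial_BU,\qquad
\partial_B=\prod_{j\in B}\frac\partial{\partial s_j}.
\]
The terms $z_J$ do not depend on $N$.

\begin{theorem}\label{main}
For $\rho>0$ small enough the following hold.
\begin{enumerate}
\item[(i)] Each $Z_N$ continues analytically to $\Card$, where $|Z_N-1|\le1/2$.
The limit $\log Z=\lim_N\log Z_N$ exists uniformly on $\Card$ and is analytic
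there.
\item[(ii)] $\log Z$ is the Borel sum of its perturbative series in $\lambda$.
\item[(iii)] The tree series \eqref{tree} of \cite{RW} converges absolutely,
uniformly in $N$ and in $\lambda\in\Card$, and its sum is $\log Z_N$.
\end{enumerate}
\end{theorem}

\section{The Bounds}\label{bounds}

\subsection{Perturbative Bound}

For $\bj=(j_1,\dots,j_4)$ let
$u_\bj=\int f_{j_1}(x)\otimes\dots\otimes f_{j_4}(x)\,dx$. By \eqref{slice},
\[
\|u_\bj\|^2=\iint C_{j_1}C_{j_2}C_{j_3}C_{j_4}\le KM^{-2\max\bj}
\le KM^{-(j_1+\dots+j_4)/2}.
\]
Summing geometric series, we get for every finite set $B$ of slices, possibly
empty,
\begin{equation}\label{vertex}
\sum_{\bj:\ B\subset\{j_1,\dots,j_4\}}\|u_\bj\|\le KM^{-\Sigma(B)/4}.
\end{equation}

\begin{lemma}\label{small}
Uniformly in $s\in[0,1]^J$, for every partition $\pi$ of $J$ and every $k\ge0$,
\[
\|U_\pi\|_2\le(Kp^2)^pM^{-\Sigma(J)/4},\qquad \|U^k\|_2\le K^k(k!)^2 .
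\]
\end{lemma}
\prf We have $U=\frac12\sum_\bj s_{j_1}\cdots s_{j_4}U_\bj$, where $U_\bj$ is
the element of the fourth Wiener chaos with kernel $u_\bj$, so that
$\|U_\bj\|_2\le\sqrt{4!}\,\|u_\bj\|$. Hypercontractivity
\cite[Theorem 5.10]{Janson} states that $\|\cdot\|_q\le(q-1)^2\|\cdot\|_2$ on
this chaos, for $q\ge2$. The derivative $\partial_B(s_{j_1}\cdots s_{j_4})$ is
at most $4$, and vanishes unless $B\subset\{j_1,\dots,j_4\}$. So \eqref{vertex}
gives $\|\partial_BU\|_q\le Kq^2M^{-\Sigma(B)/4}$. Apply H\"older's inequality
with $q=2|\pi|$ for the first bound, and take $B=\emptyset$, $q=2k$ for the
second. \qed

\subsection{A Gaussian Integral}

Let $J$ be the disjoint union of non-empty sets $J_1,\dots,J_b$, and let
$\sigma_1,\dots,\sigma_b$ be jointly Gaussian white noises, with expectation
$\langle\cdot\rangle$. Parts (i) and (ii) of the theorem use only $b=1$. Put
\[
X=\sum_a\|A_{J_a}(\sigma_a)\|_{\HS}^2,\qquad L=\max_a\Big|\int\sigma_a\Big| .
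\]
All our integrands will be dominated by a function of the form
\begin{equation}\label{Omega}
\Omega=\big(Kp(1+X)\big)^{Kp}\exp K\big(\rho p^2+\sqrt\rho\,pL+\rho X\big).
\end{equation}

\begin{lemma}\label{gauss}
For each $K$ in \eqref{Omega} there is a $K'$ such that
$\langle\Omega\rangle\le(K'p)^{K'p}e^{K'\rho p^2}$ for all small enough $\rho$.
\end{lemma}
\prf $X$ is the squared norm of the Gaussian vector with components
$\int\sigma_af_j\otimes f_k$, for $j,k\in J_a$. Each pair $(j,k)$ occurs at most
once. The norm of a positive block operator is at most the sum of the norms of
its diagonal blocks. So by \eqref{pair} the covariance $\Gamma$ of this vector
satisfies $\|\Gamma\|\le K$ and $\Tr\Gamma\le Kp^2$. Hence, for some constant
$\eta_0>0$,
\[
\langle e^{\eta X}\rangle=\det(1-2\eta\Gamma)^{-1/2}\le e^{K\eta p^2},
\qquad 0\le\eta\le\eta_0 .
\]
The choice $\eta=\eta_0/p^2$ gives $\langle(1+X)^k\rangle\le k!\,(Kp^2)^k$.
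Each $\int\sigma_a$ is a standard Gaussian, so
$\langle e^{cL}\rangle\le2p\,e^{c^2/2}$. H\"older's inequality with three
factors concludes. \qed

\subsection{Non-Perturbative Bound}

\begin{lemma}\label{insertion}
Let $s\in[0,1]^J$, and let $Q$ belong to the sum of the Wiener chaoses over
$H_J$ of order at most $4p$. Then $\E[Qe^{-\lambda U(s)}]$ continues analytically
to $\Card$, where
\[
\big|\E[Qe^{-\lambda U(s)}]\big|\le(Kp)^{Kp}e^{K\rho p^2}\,\|Q\|_2 .
\]
\end{lemma}
\prf First let $\lambda>0$, so that $g$ is imaginary. Since
$\phi^2-3T={:}\phi^2{:}-2T$, equation \eqref{U} gives
\[
e^{-\lambda U}=\int d\nu(\sigma)\,
\exp\Big(3\lambda T^2+gT\int\sigma-\frac g2\int\sigma\,{:}\phi^2{:}\Big).
\]
The integrand has constant modulus, so we may compute $\E$ at fixed $\sigma$.
Let $P_j$ be the projection on $H_j$ and $S=\sum_js_j^2P_j$. Diagonalize
$S^{1/2}A_J(\sigma)S^{1/2}$. Its eigenvalues $\mu_k$ are real, with
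$\sum\mu_k^2\le X$. The coordinates $\xi_k$ of $\xi$ in the eigenbasis are
independent standard Gaussians, and
\[
\int\sigma\,{:}\phi^2{:}=\sum_k\mu_k(\xi_k^2-1).
\]
Write $\log_2(1+z)=\log(1+z)-z$. A one-dimensional Gaussian integral gives
\[
\E\big[e^{z\xi_k-z^2/2}\,e^{-g\mu_k(\xi_k^2-1)/2}\big]
=e^{-\frac12\log_2(1+g\mu_k)}\,e^{\beta_kz^2/2},\qquad
\beta_k=\frac{-g\mu_k}{1+g\mu_k}.
\]
The orthonormal Hermite polynomials are defined by
$e^{zx-z^2/2}=\sum_n\psi_n(x)z^n/\sqrt{n!}$. Expand
$Q=\sum_nQ_n\prod_k\psi_{n_k}(\xi_k)$ over multi-indices with $|n|\le4p$, so that
$\sum|Q_n|^2=\|Q\|_2^2$. Comparing powers of $z$, we obtain
\begin{gather}
\E[Qe^{-\lambda U}]=\int d\nu(\sigma)\;e^V\sum_{|n|\le2p}Q_{2n}
\prod_k\frac{\sqrt{(2n_k)!}}{2^{n_k}n_k!}\,\beta_k^{n_k},\label{hermite}\\
V=3\lambda T^2+gT\int\sigma-\frac12\sum_k\log_2(1+g\mu_k).\label{V}
\end{gather}

Now let $\lambda\in\Card$. By \eqref{card},
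\[
|\beta_k|\le2\sqrt\rho\,|\mu_k|,\qquad
|\log_2(1+g\mu_k)|=\Big|\int_0^1\frac{g^2\mu_k^2\,v\,dv}{1+gv\mu_k}\Big|
\le2\rho\mu_k^2 .
\]
Hence $|V|\le3\rho T^2+2\sqrt\rho\,TL+\rho X$, where $T\le Kp$. The numerical
factors in \eqref{hermite} are at most $1$. By Cauchy--Schwarz and the
multinomial theorem, the sum over $n$ is therefore bounded by
\[
\|Q\|_2\Big(\sum_{|n|\le2p}\prod_k(4\rho\mu_k^2)^{n_k}\Big)^{1/2}
\le\|Q\|_2\,(1+4\rho X)^p .
\]
These bounds hold term by term and do not depend on $\lambda$. So the integrand
of \eqref{hermite} is analytic in $\Card$ and dominated by $\|Q\|_2\,\Omega$.
Lemma \ref{gauss} concludes. \qed

\subsection{Final Bound and Borel Summability}

\noindent{\bf Proof of Theorem \ref{main} (i)\ \ }
Apply Lemma \ref{insertion} to $Q=U_\pi$ in \eqref{testing}. There are at most
$p^p$ partitions, and $|\lambda|^{|\pi|}\le\rho$. By Lemma \ref{small} and
\eqref{absorb}, $z_J$ is analytic in $\Card$ and
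\[
|z_J|\le K\rho\,M^{-\Sigma(J)/8}.
\]
Thus $Z_N$ converges uniformly to $Z=1+\sum_Jz_J$, and
$|Z_N-1|\le K\rho\le1/2$. The principal logarithms are therefore analytic and
converge uniformly as well. \qed

\noindent{\bf Proof of Theorem \ref{main} (ii)\ \ }
The disc $\cD=\{\Re\lambda^{-1}>\rho^{-1}\}$ lies in $\Card$. The
Nevanlinna--Sokal theorem \cite{Sokal} states the following. Suppose $F$ is
analytic in $\cD$ and
\begin{equation}\label{NS}
\Big|F(\lambda)-\sum_{l<k}F_l\lambda^l\Big|\le K^{k+1}k!\,|\lambda|^k
\qquad(k\ge0,\ \lambda\in\cD).
\end{equation}
Then $\hat F(v)=\sum_lF_lv^l/l!$ converges near $0$, continues analytically along
the positive axis, and
$F(\lambda)=\lambda^{-1}\int_0^\infty e^{-v/\lambda}\hat F(v)\,dv$ in $\cD$.

On the closure of $\cD$ we have $\Re\lambda\ge0$. So \eqref{testing} holds as
written, and $|e^{-\lambda U}|\le e^{K\rho p^2}$ by \eqref{U}. Leibniz' rule,
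Cauchy--Schwarz, Lemma \ref{small} and \eqref{absorb} give
\[
|z_J^{(k)}|\le2^kp!\,e^{K\rho p^2}\sum_\pi\sup_{s,\ l\le k}
\|U_\pi\|_2\|U^l\|_2\le K^{k+1}(k!)^2M^{-\Sigma(J)/8}.
\]
Hence $Z_N\to Z$ with all derivatives on the closed disc, and
$|Z^{(k)}|/k!\le K^kk!$ for $k\ge1$. Let $F=\log Z$. Since $|Z|\ge1/2$ and $k$
has $2^{k-1}$ compositions,
\[
\frac{|F^{(k)}|}{k!}=\Big|\sum_{n=1}^k\frac{(-1)^{n-1}}{nZ^n}
\sum_{\substack{k_1+\dots+k_n=k\\k_a\ge1}}\ \prod_{a=1}^n
\frac{Z^{(k_a)}}{k_a!}\Big|\le(4K)^kk! .
\]
Taylor's formula on the segment $[0,\lambda]$ yields \eqref{NS}, with
$F_l=\lim_N(\log Z_N)^{(l)}(0)/l!$. These are the renormalized perturbative
coefficients. So $\log Z$ equals its Borel integral in $\cD$, and by (i) it is
the analytic continuation of that integral in the rest of $\Card$. \qed

\section{The Multiscale Loop Vertex Series}\label{mlve}

It remains to prove (iii). The definitions in Subsection \ref{def} are those of
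\cite{RW}, written in our notation.

\subsection{Definition of the Series}\label{def}

Use the variables $t_j=s_j^2$, supported in $J$, and write $A=A_J(\sigma)$ and
$R=(1+gSA)^{-1}$. Then
\begin{equation}\label{R}
RS=S^{1/2}(1+gS^{1/2}AS^{1/2})^{-1}S^{1/2},\qquad R-1=-gRSA,\qquad
\|gRS\|\le2\sqrt\rho,
\end{equation}
the last by \eqref{card}. The sum over $k$ in \eqref{V} is $\Tr\log_2(1+gSA)$,
and $\E e^{-\lambda U}=\int e^{V(t,\sigma)}d\nu$ by \eqref{hermite}.

\paragraph{Resolvent graphs.}
For an operator $O$ put $O(x,y)=\langle f_J(x),Of_J(y)\rangle$. A resolvent graph
$G$ is a four-valent vacuum graph with oriented lines. A line carries either the
kernel $(RS)(x,y)$, or a \emph{mark} $j$ and the kernel $(RP_j)(x,y)$. These
kernels are called $RC$ and $RC_j$ in \cite{RW}. On a tadpole, that is a line
whose two ends are at the same vertex, $R$ is replaced by $R-1$. The amplitude
$\cA_G$ is the product of the kernels, integrated over the vertices, with a
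factor $-\lambda$ per vertex.

The graphs are generated by applying $\partial_j=\partial/\partial t_j$ to
$\int e^V\cA_G\,d\nu$, starting from the empty graph. At each step the explicit
$\sigma(y)$ is integrated by parts into $\delta_y=\delta/\delta\sigma(y)$. Put
$\Pi_y=f_J(y)\otimes f_J(y)$, $\tau=((R-1)S)(y,y)$ and
$\tau_j=((R-1)P_j)(y,y)$. The rules are
\begin{align*}
\partial_jV&=6\lambda T_jT+g\int\sigma(y)\,(T_j-\tfrac12\tau_j)\,dy,&
\delta_yV&=g(T-\tfrac12\tau),\\
\partial_jR&=-g\int\sigma(y)\,RP_j\Pi_yR\,dy,&
\delta_yR&=-gRS\Pi_yR .
\end{align*}
If $\partial_j$ hits an explicit $S$, it marks that line. Otherwise a vertex $y$
is created, and we must check that its tadpoles carry $R-1$. Recall that
$g^2=-4\lambda$. The terms which leave $G$ untouched multiply it by
\[
6\lambda T_jT+g^2(T_j-\tfrac12\tau_j)(T-\tfrac12\tau)
+\tfrac12g^2(T_j+\tau_j)(T+\tau)=-3\lambda\,\tau_j\tau .
\]
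The terms which touch exactly one resolvent of $G$ replace it by
\begin{multline*}
g^2\big[(T_j+\tau_j)-(T_j-\tfrac12\tau_j)\big]RS\Pi_yR
+g^2\big[(T+\tau)-(T-\tfrac12\tau)\big]RP_j\Pi_yR\\
=-6\lambda\,\big(\tau_j\,RS\Pi_yR+\tau\,RP_j\Pi_yR\big).
\end{multline*}
The terms which touch two resolvents of $G$ have no tadpole at $y$.

Taking the slices of $J$ in decreasing order, we thus get
\[
\Big(\prod_{j\in J}\partial_j\Big)\int e^Vd\nu=\int e^V\sum_Gc_G\cA_G\,d\nu .
\]
Each $G$ bears every mark of $J$ once and has between $1$ and $p$ vertices.
Each step acts on at most two of at most $2p$ lines, so
$\sum_G|c_G|\le(Kp^2)^p$. The weight of a step does not depend on the lines it
leaves untouched, so $c_G$ factorizes over connected components.

\paragraph{Exp-vertices.}
The forest formula \cite{BK,AR} states that, for a smooth function $F$ of
variables $x_{ab}$ indexed by the unordered pairs of a finite set,
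\[
F(1)=\sum_{\text{forests }\cF}\int_{[0,1]^\cF}dw\,
\Big(\prod_{ab\in\cF}\frac\partial{\partial x_{ab}}F\Big)(x^\cF(w)).
\]
Here $x^\cF_{ab}(w)$ is the minimum of $w$ on the path from $a$ to $b$, or $0$
if there is no path. Completed by a unit diagonal, $x^\cF(w)$ is a positive
semidefinite matrix.

Let $V_j(t)=V(t_{\le j})-V(t_{<j})$, where the omitted parameters are set to
zero. Then $V=\sum_{j\in J}V_j$. For $B\subset J$ put
\[
\cI_B(t,\sigma)=\prod_{j\in B}e^{V_j}
\sum_{G\text{ connected, with marks }B}c_G\cA_G .
\]
Given a partition $\pi$ of $J$ and $B,B'\in\pi$, put $t^B_j=x_{BB'}t_j$ for
$j\in B'$, with $x_{BB}=1$. The exp-vertex is
\begin{equation}\label{W}
W_J(\sigma)=\sum_\pi\sum_{\cT\text{ tree on }\pi}\int_{[0,1]^J}dt\int dw\;
\Big[\prod_{BB'\in\cT}\frac\partial{\partial x_{BB'}}
\prod_{B\in\pi}\cI_B(t^B,\sigma)\Big]_{x=x^\cT(w)} .
\end{equation}
Slice testing in $t$, followed by the forest formula, gives
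$Z_N=\int d\nu\sum\prod_aW_{J_a}$. The sum runs over all collections of disjoint
non-empty subsets $J_a$ of $\{0,\dots,N\}$.

\paragraph{Two-level trees.}
Encode disjointness by Grassmann variables, and apply the forest formula first to
the covariance of $\sigma$ and then to theirs. This is the two-level jungle
formula \cite{AR,GR}:
\begin{gather}
\log Z_N=\sum_{n\ge1}\frac1{n!}\sum_\cJ\
\sum_{J_1,\dots,J_n\subset\{0,\dots,N\}}\int dw\;\Phi\,
\prod_\cB\langle F_\cB\rangle,\label{tree}\\
F_\cB=\prod_{ab\in\cT_\cB}\Big(\int dy\,\frac\delta{\delta\sigma_a(y)}
\frac\delta{\delta\sigma_b(y)}\Big)\prod_{a\in\cB}W_{J_a}(\sigma_a).\nonumber
\end{gather}
The notation is as follows.
\begin{itemize}
\item $\cJ$ is one of the $2^{n-1}n^{n-2}$ trees on $\{1,\dots,n\}$ with each
edge declared Bosonic or Fermionic. Each edge has a parameter $w\in[0,1]$.
\item The blocks $\cB$ are the components of the Bosonic forest, and $\cT_\cB$
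are their trees. In a block, the $\sigma_a$ are jointly Gaussian white noises
with correlation matrix $x^{\cT_\cB}(w)$.
\item The Fermionic edges form a tree on the blocks. If $Y$ is its forest
matrix, $\Phi$ is the Grassmann Gaussian integral, with covariance
$Y_{\cB\cB'}\delta_{jj'}$, of
\[
\prod_{ab\text{ Fermionic}}\ \sum_{j\in J_a\cap J_b}
\Big(\frac\partial{\partial\bar\chi_j^{\cB(a)}}
\frac\partial{\partial\chi_j^{\cB(b)}}+(a\leftrightarrow b)\Big)
\prod_a\prod_{j\in J_a}\chi_j^{\cB(a)}\bar\chi_j^{\cB(a)} .
\]
\end{itemize}
At this stage \eqref{tree} is an identity of formal power series in a parameter
$\zeta$ multiplying every $W_J$.

\subsection{Bound on an Exp-Vertex}

\begin{lemma}\label{expvertex}
Let $\lambda\in\Card$ and $\Lambda=1+\|A_J(\sigma)\|_{\HS}$. For some constant
$c=c(m,M)>0$, the function $W_J(\sigma+h)$ is analytic in the complex ball
$\|h\|_{L^2}\le c\Lambda^{-3}$, where
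\[
|W_J(\sigma+h)|\le\rho\,\Omega\,M^{-\Sigma(J)/4}.
\]
Here $\Omega$ is given by \eqref{Omega} with $b=1$, evaluated at $\sigma$.
\end{lemma}
\prf Choose $c\le1$ so that $A'=A_J(\sigma+h)$ satisfies
$\|A'-A\|_{\HS}\le\Lambda^{-3}$. Call $t'\in\mathbb C^J$ admissible if
$\max_j|t'_j-t_j|\le\Lambda^{-3}$ for some $t\in[0,1]^J$. Primes refer to the
point $(t',\sigma+h)$.

\emph{Resolvents.} We have $|g|\le2\sqrt\rho\le1/4$ and
$\|S'A'-SA\|\le2\Lambda^{-2}$, and \eqref{R} gives $\|R\|\le\Lambda$. By the
Neumann series, $\|R'\|\le2\Lambda$ and $\|R'-R\|\le1$, hence
$\|R'S'-RS\|\le3$. Using $R'-1=-gR'S'A'$, we obtain
\begin{equation}\label{Rprime}
\|R'\|\le2\Lambda,\qquad\|gR'S'\|\le8\sqrt\rho\le1,\qquad
\|R'-1\|_{\HS}\le\Lambda .
\end{equation}
In particular $V$ and the amplitudes continue analytically to this convex set
of points $(t',\sigma+h)$.

\emph{Exponentials.} Write $V_j(t')=t'_j\int_0^1(\partial_jV)(t'_{<j},vt'_j)\,dv$.
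The points on this path are admissible, and
\[
\partial_jV=6\lambda T_jT+gT_j\int\sigma+\tfrac12g^2\Tr(RSAP_jA).
\]
So \eqref{Rprime} gives
$|V_j|\le K\big(\rho p+\sqrt\rho\,(L+1)+\rho\|P_jA'\|_{\HS}^2\big)$ for every
admissible $t'$. Since $\sum_j\|P_jA'\|_{\HS}^2\le\Lambda^2\le2(1+X)$, we get
$\prod_{j\in J}|e^{V_j}|\le\Omega$, even if each factor has its own $t'$.

\emph{Graphs.} An amplitude is a contraction of copies of the tensor
$\int f_J(x)^{\otimes4}dx$, one per vertex, with an operator on each line. Let
the projection $P_j$ of each marked line act on the adjacent tensor. By
\eqref{vertex}, a tensor which receives the set of marks $B$ has norm at most
$KM^{-\Sigma(B)/4}$. Contracting a tadpole multiplies this norm by at most the
Hilbert--Schmidt norm of the tadpole's operator. Absorbing the operator of any
other line into one of its ends costs at most its operator norm. By
\eqref{Rprime}, either cost is at most $4\Lambda$.

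Now merge the vertices one at a time, contracting at once all lines between the
new vertex and those already merged. By Cauchy--Schwarz, a contraction of two
tensors has norm at most the product of their norms. A graph with $n$ vertices
and set of marks $B$ therefore satisfies
\[
|\cA_G|\le(K|\lambda|\Lambda^2)^nM^{-\Sigma(B)/4}.
\]

\emph{Derivatives.} In \eqref{W}, each $t^B$ stays admissible when the
$x_{BB'}$ move in discs of radius $\Lambda^{-3}$. By Cauchy's inequality the
derivatives cost at most $\Lambda^{3p}$. There are at most $p^{2p}$ pairs
$(\pi,\cT)$, the coefficients $c_G$ contribute at most $(Kp^2)^p$, and the total
number of vertices lies between $1$ and $p$. Keeping one factor
$|\lambda|\le\rho$ and increasing the constant in $\Omega$ gives the lemma. \qed

\subsection{Summation of the Series}

\noindent{\bf Proof of Theorem \ref{main} (iii)\ \ }
The factor $\Phi$ vanishes unless the sets $J_a$ are disjoint within each block.
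Assume this, and put $p_\cB=\sum_{a\in\cB}|J_a|$. Up to sign, each non-zero term
of $\Phi$ is a minor of a positive semidefinite matrix with unit diagonal, so it
has modulus at most $1$ by Gram's inequality. Root the tree of blocks, and choose
the slice of each Fermionic edge in its block farther from the root. This gives
$|\Phi|\le\prod_\cB2p_\cB$.

By Cauchy's inequality, the $d$-th derivative of $W_J$ at $\sigma$ is a
$d$-linear form on $L^2$ whose supremum on unit vectors is at most
$(d\Lambda^3/c)^d$ times the bound of Lemma \ref{expvertex}. A contraction of
multilinear forms along a tree is bounded by the product of these suprema.
Indeed the form at a leaf is a vector of $L^2$; insert it in the neighbouring
form and repeat.

The degrees in $\cT_\cB$ add up to less than $2p_\cB$. Hence
\[
2p_\cB\,|F_\cB|\le\Omega\prod_{a\in\cB}\rho\,M^{-\Sigma(J_a)/4},
\]
where $\Omega$ is now the function \eqref{Omega} of the family
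$(J_a,\sigma_a)_{a\in\cB}$. Apply Lemma \ref{gauss} and \eqref{absorb} to the
union of these $J_a$. Uniformly in $w$, we get
\[
|\Phi|\prod_\cB\langle|F_\cB|\rangle\le\prod_{a=1}^nK\rho\,M^{-\Sigma(J_a)/8}.
\]
For every $N$ and every $\lambda\in\Card$, the series \eqref{tree} is thus
dominated term by term by
\[
\sum_{n\ge1}\frac{2^{n-1}n^{n-2}}{n!}\Big(K\rho\sum_JM^{-\Sigma(J)/8}\Big)^n
\le\sum_{n\ge1}(K'\rho)^n<1
\]
for $\rho$ small. The partition function is a polynomial in $\zeta$, and its
formal logarithm converges absolutely for $|\zeta|\le1$. So the exponential of
the series at $\zeta=1$ is $Z_N$. Having modulus less than $1$, the sum is the
principal logarithm of $Z_N$. \qed

\end{document}
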